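# Label Consistent Clustering without Resource Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In label consistent clustering, one must recluster a grown point set with $k$ centers while changing the center of at most $S$ old points. For $k$-median, no polynomial-time constant-factor approximation respecting both $k$ and $S$ was known. We give a $(5/2+\varepsilon)$-approximation and prove that every factor below $2$ is NP-hard. On ultrametrics the threshold is exactly $2$. For $k$-center, we prove that the threshold is exactly $3$.

## 1 Introduction

A clustering of a set $P$ in a metric space is a pair $\mathcal C=(C,\mu)$, where $C\subseteq P$ is a set of at most $k$ centers and $\mu:P\to C$ is an assignment. Its cost is $\max_{j}d(j,\mu(j))$ in the $k$-center problem and $\sum_j d(j,\mu(j))$ in the $k$-median problem.

When data evolves, successive clusterings should also resemble each other. Work beginning with [17] limits the number of centers that change. Chakraborty, Fichtenberger, Haeupler, Lattanzi, Norouzi-Fard and Svensson [1], and concurrently Gadekar, Gionis and Marette [2], proposed limiting the number of points that change their center.

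**Label Consistent Clustering.** We follow the formulation of [1].

**Definition 1.** The input consists of point sets $P_1\subseteq P_2$, a clustering $\mathcal C_1=(C_1,\mu_1)$ of $P_1$, and a budget $S$. The goal is a minimum-cost clustering $\mathcal C_2=(C_2,\mu_2)$ of $P_2$ whose *switching cost* $|\{j\in P_1:\mu_1(j)\ne\mu_2(j)\}|$ is at most $S$. We write $\mathrm{OPT}$ for the optimal cost and $n=|P_2|$.

For $k$-center, [1] gives a $6$-approximation in time $O(n^2+kn\log n)$, and [2] gives a $3$-approximation. The known hardness factor is $2$.

For $k$-median, [1] achieves cost $O(\log k)(\mathrm{OPT}+\mathrm{cost}(P_1,\mathcal C_1))$. It also achieves $10\,\mathrm{OPT}+\mathrm{cost}(P_1,\mathcal C_1)$ using either $k+1$ centers or switching cost $(1+\varepsilon)S$.

**Our contribution and techniques.** We first settle the approximability of the $k$-center problem.

**Theorem 2.** *For every $\varepsilon>0$, it is NP-hard to approximate label consistent $k$-center within $3-\varepsilon$. A $3$-approximation can be computed in time $O(nk\log n)$.*

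The lower bound adapts the layered set systems of Chuzhoy et al. [9]. The algorithm is a fast implementation of the greedy strategy of [10, 2].

Our main result concerns $k$-median.

**Theorem 3.** *For every fixed $\varepsilon>0$, there is a randomized polynomial-time algorithm for label consistent $k$-median that returns at most $k$ centers with switching cost at most $S$. With probability at least $1-n^{-10}$,*
$$\mathrm{cost}(P_2,\mathcal C_2)\le(2+\varepsilon)\,\mathrm{OPT}+\tfrac12\min\{\mathrm{OPT},\mathrm{cost}(P_1,\mathcal C_1)\}\le(\tfrac52+\varepsilon)\,\mathrm{OPT}.$$
*On ultrametrics, a $(2+\varepsilon)$-approximation can be computed in the same sense.*

We build on the iterative randomized rounding of Byrka et al. [4, 5] and add three ingredients:

1. An analysis for points that must stay with their old center even when a closer one opens.
2. A correction step that preserves two arbitrary linear constraints up to an additive constant.
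3. A reduction that removes this additive error.

The last step strengthens the linear program by guessing. This avoids the unbounded integrality gap found in [1].

We complement the algorithm with a lower bound.

**Theorem 4.** *For every $\varepsilon>0$, it is NP-hard to approximate label consistent $k$-median within $2-\varepsilon$, even on ultrametrics.*

The two bounds match on ultrametrics. For general metrics, we do not close the gap between $2$ and $5/2$.

**Comparison with recent work.** Gadekar, Gionis, Marette and Nießen [3] obtain a $(2+\varepsilon)$-approximation for label consistent $k$-median with $P_1=P_2$, in time $f(k,\varepsilon)\,n^{O(1)}$. Their polynomial-time $(4+\varepsilon)$-approximation is for a different problem, in which old centers may move for free. They list the $O(\log k)$ bound of [1] as the best polynomial-time guarantee for the problem studied here.

Ordinary $k$-median has approximations below $2$ [5], and a recent manuscript [6] reports $1+2/e+\varepsilon$. Theorem 4 therefore shows that label consistency makes the problem strictly harder to approximate, unless P = NP.

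**Additional notations.** We write $P=P_2$, and we call a point a *facility* when it is viewed as a potential center. As in [1], points may be co-located.

The *followers* of $i$ are the points $j\in P_1$ with $\mu_1(j)=i$. A point is *kept* if $\mu_2(j)=\mu_1(j)$, so a solution must keep at least $W=|P_1|-S$ points. Let $\mathrm{Ball}(j,r)=\{i\in P:d(i,j)\le r\}$.

For $y\in[0,1]^P$, the *mass* of a set $B$ is $y(B)=\sum_{i\in B}y_i$. The *nearest unit* of $j$ is the vector $\beta\le y$ of total mass $1$ obtained by taking mass in order of distance from $j$, starting with $j$ itself. Among all such unit vectors, it minimizes $\sum_i\beta_i\phi(d(i,j))$ for every nondecreasing $\phi$.

## 2 Tight Bounds for Label Consistent $k$-Center

The algorithm first computes a farthest-first sequence $g_1,\dots,g_{k+1}$ [11]. Let $r_1=\infty$ and $r_l=d(g_l,\{g_1,\dots,g_{l-1}\})$. It then tests a radius $R$ in two phases.

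**Phase 1: Separating.** Let $Q=\{g_l:r_l>2R\}$. The test fails if $|Q|>k$.

**Phase 2: Opening.** The weight of an old center is the number of its followers within distance $R$. For each $g\in Q$, open the heaviest old center in $\mathrm{Ball}(g,R)$, or $g$ itself if there is none. Spend the rest of the budget on the heaviest remaining old centers. The test succeeds if the opened weight is at least $W$.

*Proof sketch of Theorem 2.* The test succeeds whenever $R\ge\mathrm{OPT}$, and a successful test gives radius $3R$.

For hardness, we place many copies of a set cover instance below one maximum coverage instance. The switching budget prevents moving centers to the upper layer. In a no-instance, a constant fraction of the copies get no help from above, and covering them takes too many centers. Appendix A gives the full proof.

## 3 Approximating Label Consistent $k$-Median

### 3.1 Linear Programming Relaxation

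Let $y_i$ indicate that $i$ is open, $x_{ij}$ that $j$ is assigned to $i$, and $q_j$ that $j$ is counted as kept. A *fractional clustering* satisfies
$$\sum_i x_{ij}=1,\qquad 0\le x_{ij}\le y_i\le1,\qquad 0\le q_j\le x_{\mu_1(j)j},$$
with $q_j=0$ for new points. Define
$$\mathrm{LP}_j=\sum_i x_{ij}d(i,j),\qquad \mathrm{KP}_j=q_j\,d(j,\mu_1(j)),$$
and let $\mathrm{LP}$ and $\mathrm{KP}$ be their sums. Note that $\mathrm{KP}_j\le\mathrm{LP}_j$.

Let $\theta_j=q_j/y_{\mu_1(j)}$, with $\theta_j=0$ when $q_j=0$. We keep a $\theta_j$ fraction of $j$ whenever its old center is open. A set $C$ of centers then costs
$$\mathrm{cost}_\theta(C)=\sum_j d(j,C)+\sum_{j:\,\mu_1(j)\in C}\theta_j\big(d(j,\mu_1(j))-d(j,C)\big).$$
Summing over the followers of $i$, let $w_i=\sum_j\theta_j$ and $\kappa_i=\sum_j\theta_j d(i,j)$.

If $\sum_{i\in C}w_i\ge W$, there is a feasible integral assignment of cost at most $\mathrm{cost}_\theta(C)$. It keeps the $W$ followers of $C$ with the smallest values of $d(j,\mu_1(j))-d(j,C)$ and sends all other points to their nearest center.

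### 3.2 Rounding with Additive Error

**Lemma 5.** *For every $\varepsilon>0$ there are constants $c,M\ge1$ and a randomized polynomial-time algorithm with the following guarantee. Its input is a fractional clustering with $y(P)\ge2$ and vectors $A_i\in[-1,1]^2$. With probability at least a positive constant depending on $\varepsilon$, it returns a set $C$ with $\{i:y_i=1\}\subseteq C\subseteq\{i:y_i>0\}$ such that:*

*(a) $\big\|\sum_{i\in C}A_i-\sum_i y_iA_i\big\|_\infty\le c$.*

*(b) $\mathrm{cost}_\theta(C)\le(2+\varepsilon)\mathrm{LP}+\frac12\mathrm{KP}+c\kappa$, where $\kappa$ is the largest $\kappa_i$ with $0<y_i<1$, or $0$ if there is none. On ultrametrics, the bound is $(1+\varepsilon)\mathrm{LP}+\mathrm{KP}+c\kappa$.*

*(c) If $r>0$ and $y(\mathrm{Ball}(o,r))=y(\mathrm{Ball}(o,Mr))=1$ for a point $o$, then $|C\cap\mathrm{Ball}(o,r)|=1$.*

In the rounding of [4], a facility opens at rate $y_i$ and closes the facilities whose nearest unit contains it. The analysis prices a fractional facility at twice its distance. We show that the old center of a point can be priced at $3/2$ times its distance. Keeping the point there adds the distance once more, giving $5/2$.

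Our version of the process leaves a small relative error in the two linear constraints. We cancel it by mixing in a slightly perturbed copy of the fractional solution. Isolated clusters of mass close to $1$ do not tolerate such perturbations, so we contract them first. The proof is in Appendix B.

### 3.3 Meeting Both Budgets Exactly

Closing $c$ surplus centers could lose many kept points. We therefore guess a constant number of the most profitable cheap exchanges available to an optimal solution. Performing them creates a surplus of kept points.

Since no remaining exchange is more profitable, the weights $w_i$ of the undecided facilities can be confined to short intervals. We apply Lemma 5 to the positions of the weights within these intervals, and the surplus covers the error. Appendix C carries th, proving Theorem 3.

### 3.4 Hardness

Our hard instances have two sources of cost. Some points must stay with a distant old center, and some points lie at locations without a center. In a yes-instance these are the same points. In a no-instance the two sets are almost disjoint. Appendix D proves Theorem 4 in this way.

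## Conclusion and Future Work

Label consistent $k$-median has a small constant-factor approxim no resource augmentation. The thresholds for $k$-center and for ultrametric $k$-median are now known exactly.

We conjecture that the threshold for general $k$-median is $2$. Our excess over $2$ is charged only to points that the optimal solution keeps. It arises when a nearly open facility is closed after its nearby alternatives have disappeared. Near-linear running time and the $k$-means objective also remain open.

## A Details for Label Consistent $k$-Center

**Approximation guarantee.** If $|Q|\le k$, every point is within $2R$ of $Q$, and hence within $3R$ of an opened center. After a successful test, keep the followers counted in the opened weight and send the other points to their nearest center. This is feasible and has radius at most $3R$.

Suppose $R\ge\mathrm{OPT}$. The balls $\mathrm{Ball}(g,R)$ for $g\in Q$ are disjoint, and each contains an optimal center. Thus $|Q|\le k$, and some set of at most $k$ centers has weight at least $W$ and meets every ball. If this set omits the point that Phase 2 chooses in some ball, swap that point for one of the set's members in the ball. The weight does not decrease. Hence the test succeeds.

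**Time complexity.** The test compares $R$ only with the numbers $r_l/2$, $d(j,\mu_1(j))$, and $d(g_l,i)$ for $i\in C_1$. Together with $0$, these give $O(n+k^2)$ candidates.

The test succeeds at the largest candidate not exceeding $\mathrm{OPT}$, and at all larger ones. Binary search finds a successful candidate that is the smallest one or has a failing predecessor. Such a candidate is at most $\mathrm{OPT}$. Each test takes time $O(n+k^2)$, so the total is $O(nk\log n)$.

**Hardness.** A SAT formula can be reduced to each of the following gap problems.

- *Maximum coverage* [12]. In the yes case, $k_1$ sets cover all elements. In the no case, any $k_1$ sets cover at most a $2/3$ fraction. We may assume $k_1\ge8$, since otherwise enumeration decides the instance. By averaging, $k_1+1$ sets then cover at most a $3/4$ fraction in the no case.
- *Set cover* [13]. In the yes case, there is a cover with $k_2$ sets. In the no case, every cover has more than $16k_2$ sets.

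Build a graph with one *upper vertex* per set of the coverage instance, and a root adjacent to all upper vertices. For each coverage element $e$, create $8(k_1+1)$ *blocks*. Each block is a copy of the incidence graph of the set cover instance. Join every set vertex of these blocks to every upper vertex containing $e$. Let $m\ge8(k_1+1)$ be the total number of blocks.

Let $P_1=C_1$ consist of the set vertices of all blocks, each assigned to itself. Add $|C_1|$ isolated vertices, and let $P_2$ be the whole vertex set. Use the shortest-path metric truncated at $3$, and set
$$W=mk_2,\qquad k=mk_2+k_1+1+|C_1|.$$

In the yes case, open the isolated vertices, the root, the $k_1$ covering upper vertices, and a cover of size $k_2$ in each block. This has radius $1$ and keeps $W$ points.

In the no case, suppose a feasible solution has radius at most $2$. It opens all isolated vertices and at least $mk_2$ old centers, so it opens at most $k_1+1$ other vertices. At least $m/4$ blocks are therefore adjacent to no open upper vertex. At least $m/8$ of these also contain no open element vertex.

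In such a block, an element vertex can be served only by a set vertex of the block containing it. These blocks thus hold more than $16k_2\cdot m/8=2mk_2$ centers. But only $mk_2+k_1+1<2mk_2$ centers are available. Hence $\mathrm{OPT}=3$. ∎

## B Rounding the $k$-Median Linear Programming Relaxation

We prove Lemma 5. Let $\delta>0$ be a rational constant that is sufficiently small in terms of $\varepsilon$, and set
$$M=\delta^{-5},\qquad \xi=\delta^6,\qquad \eta=\delta^{10},\qquad R=\lceil 12\eta^{-1}\ln(1/\delta)\rceil.$$
The notation $O(\cdot)$ hides absolute constants, and $O_\delta(\cdot)$ hides constants depending on $\delta$.

### B.1 Contracting isolated clusters

This step uses filtering in the style of [18]. It plays the role of the preparation steps in [5, 6].

Let $a_j\le\mathrm{LP}_j$ be the cost of the nearest unit of $j$. Let $\rho_j$ be the least radius with $y(\mathrm{Ball}(j,\rho_j))\ge1+\delta$. Both quantities are $1$-Lipschitz in $j$. Call $j$ *lonely* if $a_j<\delta^5\rho_j$.

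Scan the lonely points by increasing $a_j$. Make $j$ a *representative* if $\mathrm{Ball}(j,4a_j)$ is disjoint from the corresponding balls of all earlier representatives. Each of these balls has mass at least $3/4$. So distinct representatives with $\rho_p\ge\rho_{p'}$ satisfy $\rho_p\le d(p,p')+4a_{p'}$, which gives
$$d(p,p')\ge\tfrac12\max\{\rho_p,\rho_{p'}\}.$$

A point $j$ is *near* a representative $p$ if $d(j,p)\le\delta\rho_p$. It is *far* if it is near no representative. A point is near at most one representative.

Every lonely $j$ has a representative $p$ with $a_p\le a_j$ and $d(j,p)\le8a_j$, and it is near this $p$. Far points therefore satisfy $\rho_j\le\delta^{-5}a_j$.

Define the disjoint *cores* $K_p=\mathrm{Ball}(p,\delta^2\rho_p)$ and their deficits $z_p=(1-y(K_p))^+$. We have $y(K_p)<1+\delta$, and Markov's inequality gives
$$z_p\rho_p\le\delta^{-2}a_p,\qquad z_p\le\delta^3.\tag{1}$$
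If $j$ is not near $p$, then
$$|d(j,i)-d(j,p)|\le\delta\, d(j,p)\quad\text{for all } i\in K_p.\tag{2}$$

Write $\beta^j$ for the nearest unit of $j$ under the input vector $y$.

**Lemma 6.** *If $j$ is near $p$, then $a_p\le2a_j$, $d(j,p)\le4a_j$, and $\sum_i\beta^p_i d(j,i)\le(1+48\delta)a_j$.*

*Proof.* If $j$ is lonely, then $a_p\le a_j$. Otherwise $a_j\ge\delta^5\rho_j\ge\delta^5\rho_p/2\ge a_p/2$.

The open ball of radius $\rho_p$ around $p$ has mass less than $1+\delta$. Outside it, $\beta^p$ has mass at most $\delta$. Since $a_j\le d(j,p)+a_p\le2\delta\rho_p$, the vector $\beta^j$ has mass at most $4\delta$ there. Hence $\sum_i\min\{\beta^p_i,\beta^j_i\}\ge1-6\delta$. The triangle inequality now gives $(1-6\delta)d(j,p)\le a_j+a_p\le3a_j$.

Finally, since $\beta^p$ is the nearest unit of $p$,
$$\sum_i(\beta^p_i-\beta^j_i)d(j,i)\le\sum_i(\beta^p_i-\beta^j_i)d(p,i)+12\delta\, d(j,p)\le48\delta a_j.\qquad∎$$

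Replace each core by one facility at $p$ with mass $1-z_p$, and call the resulting vector $y^0$.

If $p$ is open at the end, we will expand it into a subset $T_p\subseteq K_p$ drawn as follows. Starting at $0$, lay out consecutive intervals of lengths $y_i/(1-z_p)$ for $i\in K_p$, in the order defining $\beta^p$. Draw $U$ uniformly from $[0,1)$, and let $T_p$ contain the facilities whose intervals contain $U$ or $U+1$. Then:

- $1\le|T_p|\le2$ and $\Pr[i\in T_p]=y_i/(1-z_p)$;
- the first member of $T_p$ equals $i$ with probability $\beta^p_i/(1-z_p)$.

Give the contracted facility the vector $\mathbb E\sum_{i\in T_p}A_i$. Writing $Av=\sum_i v_iA_i$, we have $Ay^0=Ay$.

Let $\mu_j$ be the image of $\mu_1(j)$ under the contraction, and put $\theta'_j=q_j/y^0_{\mu_j}\le1$. Terms involving $\mu_j$ are omitted when $q_j=0$. For each fractional facility $i$ of $y^0$,
$$\sum_{j:\,\mu_j=i}\theta'_j\,d(j,\mu_1(j))\le\kappa,\tag{3}$$
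because the left side is an average of values $\kappa_h$ of fractional facilities.

We also need the following property.

> (★) For every $j$, $\mathrm{Ball}(j,2\rho_j)$ contains either $y^0$-mass at least $1+\delta$ or a facility with $y^0_i=1$.

To see this, suppose $K_p$ meets $\mathrm{Ball}(j,\rho_j)$. Then $d(j,p)\le\rho_j+\delta^2(\rho_j+d(j,p))$, so $d(j,p)\le2\rho_j$. Contraction either preserves the mass of $K_p$ or produces a facility of mass $1$.

### B.2 The rounding process

Starting from $y^0$, we run $R$ rounds and obtain $y^R$. Until Section B.5, $y$ denotes the current vector. A facility is *open*, *closed* or *alive* according as $y_i=1$, $y_i=0$ or $0<y_i<1$. An alive facility always has $y_i=y_i^0$.

Let $m_i=y^0_i(1-y^0_i)$, and consider the centrally symmetric polygon
$$\mathcal Z=\{Av:|v_i|\le m_i\text{ for all }i\}.$$
Choose an orthonormal basis $e_1,e_2$, with $e_1$ directed toward a point of $\mathcal Z$ farthest from the origin. For $l=1,2$, put $f^l_i=\langle A_i,e_l\rangle$ and $V_l=\sum_i m_i|f^l_i|$. Alive facilities satisfy $|f^l_i|\le2$.

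In these coordinates, $\mathcal Z$ contains $(V_1,0)$ and a point $(s,V_2)$ with $|s|\le V_1$. Therefore
$$[-V_1,V_1]\times[-V_2,V_2]\subseteq3\mathcal Z.\tag{4}$$

**Description of a round.**

1. For each alive $i$, let $(\beta_{ih})_h$ be its current nearest unit. Thus $\beta_{ii}=y_i$.
2. For each $h$ with $y_h>0$, define the loads
$$\lambda^l_h=\sum_{i\ne h\text{ alive}}y_i|f^l_i|\,\beta_{ih}/y_h.$$
Give $h$ a set of $N_h=\max\{1,\max_l\lceil\lambda^l_h/(\eta^3V_l)\rceil\}$ clocks, where $0/0=0$. Each clock fires independently with probability $\eta y_h$.
3. Independently for each pair $(i,h)$ with $i$ alive, facility $i$ picks a uniformly random clock of $h$ and listens to it with probability $\beta_{ih}/y_h$. Let $F_{ih}=1$ if $i$ listens and the clock fires, and $F_{ih}=0$ otherwise. When $F_{ih}=1$, we say that $h$ *resolves* $i$.
4. Open every facility that resolves some facility. Close every other resolved facility.

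Only the clocks that are picked need to be simulated, so a round takes polynomial time. The extra clocks replace the forced openings used in [4].

We have $\Pr[F_{ih}=1]=\eta\beta_{ih}$, independently over $h$. An alive facility is thus resolved with probability between $\eta-\eta^2$ and $\eta$. It survives all rounds with probability at most $\xi$.

Call an alive facility $h$ an *extra* if it opens although $F_{hh}=0$. This requires $N_h>1$. Since $\sum_h y_h\lambda^l_h\le V_l$, the expected number of extras in a round is at most
$$\sum_{h:\,N_h>1}\eta y_hN_h\le4/\eta^2.\tag{5}$$

Let $y^*$ be the outcome of the round if extras were not opened. For alive $i$,
$$y^*_i-y_i=(1-y_i)F_{ii}-y_i\sum_{h\ne i}F_{ih}+y_i\Big(\sum_hF_{ih}-1\Big)^+.\tag{6}$$
The first two terms together have mean zero. Counting pairs of indicators shows that the last term has mean at most $\eta^2m_i$. In particular,
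$$y_i\le\mathbb E\,y^*_i\le(1+\eta^2)y_i.\tag{7}$$

At all times, every point $j$ satisfies
$$y(\mathrm{Ball}(j,6\rho_j))\ge1.\tag{8}$$
Indeed, by (★), $\mathrm{Ball}(j,2\rho_j)$ has mass at least $1$ until one of its facilities first closes. That facility has its nearest unit within distance $4\rho_j$. The facility resolving it is therefore open and within $6\rho_j$ of $j$.

### B.3 Correcting the linear constraints

**Lemma 7.** *With probability at least $1-2\delta$, there is a vector $\tilde y$ with $|\tilde y_i-y^0_i|\le\delta m_i/2$ such that $\hat y=(1-\xi)y^R+\xi\tilde y$ satisfies $\|A\hat y-Ay^0\|_\infty\le c_0:=20R/(\delta\eta^2)$.*

*Proof.* Fix $l$ and drop it from the notation. Condition on the state at the start of a round. The first two terms of (6) contribute $\sum_hX_h$ to $f\cdot(y^*-y)$, where
$$X_h=f_h(1-y_h)F_{hh}-\sum_{i\ne h}f_iy_iF_{ih}.$$
The first term is absent when $h$ is open. The variables $X_h$ are independent, and their sum has mean zero.

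For $i\ne i'$, we have $0\le\mathrm{Cov}(F_{ih},F_{i'h})\le\eta\beta_{ih}\beta_{i'h}/(y_hN_h)$. Using $\mathrm{Var}(X-X')\le2\mathrm{Var}\,X+2\mathrm{Var}\,X'$ and $|f_i|\le2$,
$$\sum_h\mathrm{Var}\,X_h\le8\eta V+2\eta\sum_h y_h\lambda_h^2/N_h\le8\eta V+2\eta^4V^2.$$
Note that $\sqrt{8\eta V}\le\eta^2V+2/\eta$. After adding the last term of (6) and the extras, the expected absolute change of $f\cdot y$ in a round is at most $4\eta^2V+10/\eta^2$.

Sum over the rounds, apply Markov's inequality for $l=1,2$, and use (4). With probability at least $1-2\delta$,
$$A(y^R-y^0)=v+v',\qquad v\in(12R\eta^2/\delta)\,\mathcal Z,\qquad\|v'\|_2\le c_0.$$
For small $\delta$, we have $12R\eta^2/\delta\le\delta\xi/2$. So we can choose $\tilde y$ in the required range with $\xi A(\tilde y-y^0)=-(1-\xi)v$. ∎

The vector $\tilde y$ lies in the unit cube and agrees with $y^0$ on its integral coordinates. It satisfies $\tilde y\le2y^0$ and $1-\tilde y\le2(1-y^0)$. Since $(1-\delta/2)(1+\delta)\ge1$, property (★) shows that $\tilde y$ satisfies (8). Hence so does $\hat y$.

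### B.4 Bounding the connection cost

Let $b_j$ be the current distance from $j$ to the open facilities, with $b_j=\infty$ if there are none.

**Far points.** Fix a far point $j$, and write $b=b_j$, $\mu=\mu_j$, $\theta'=\theta'_j$ and $d_\mu=d(j,\mu)$.

Move the assignment $(x_{ij})_i$ along the contraction and list it as *items*. Item $e$ has a facility $i_e$, a weight $x_e>0$ and a distance $d_e=d(j,i_e)$. There is one item per facility, except that we split off a *special* item of weight $q_j$ at $\mu$. The price of an item is $c_e=\frac32d_e$ if it is special, and $c_e=2d_e$ otherwise.

Extending the potential of [4, 5], define
$$G=\sum_{e:\,i_e\text{ alive}}x_e\min\{c_e,b\}+\sum_{e:\,i_e\text{ not alive}}x_e\,b,\qquad
\Phi=\begin{cases}\theta'd_\mu+(1-\theta')G&\text{if }\mu\text{ is open},\\ G+\theta'y_\mu d_\mu&\text{otherwise.}\end{cases}$$
These are finite, since $b<\infty$ as soon as some $i_e$ is not alive. Also $G\le b$. By (2), the initial value of $\Phi$ is at most $(1+O(\delta))(2\mathrm{LP}_j+\frac12\mathrm{KP}_j)$.

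**Lemma 8.** *Conditioned on the current state, the value $\Phi'$ after one round satisfies*
$$\mathbb E\,\Phi'\le(1+2\eta^2)\Phi+\theta'd_\mu\Pr[\mu\text{ is an extra}].$$

*Proof.* Let $I$ be the set of items with $i_e$ alive and $c_e<b$. Put
$$s=\sum_{e\in I}x_e,\qquad D=\sum_{e\in I}x_ed_e,\qquad\Pi=\sum_{e\in I}x_ec_e.$$
Let $\ell=q_jd_\mu$ if the special item is in $I$, and $\ell=0$ otherwise. Then $\Pi=2D-\ell/2$ and $G=\Pi+(1-s)b$, with the convention $0\cdot\infty=0$. Set $\Psi=G+\ell$.

For the analysis only, whenever $F_{ii}=1$ we *select* at most one item of $I$ at $i$, choosing $e$ with probability $x_e/y_i$. Item $e$ is thus selected with probability $\eta x_e$. Some item is selected with probability at least $\eta s-\eta^2$.

Let $\Psi'=d_\mu$ if the special item is selected. Otherwise, let $\Psi'=G'+\ell\cdot\mathbf 1[\mu\text{ stays alive}]$, where $G'$ is the new value of $G$. Define the charges
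$$\chi_e=\sum_hF_{i_eh}\big(\min\{b,\;d_e+d(i_e,h)\}-2d_e\big)^+.$$
We claim that, in every outcome,
$$\Psi'\le\Psi\cdot\mathbf 1[\text{none selected}]+\sum_{e\in I}(d_e+\ell)\,\mathbf 1[e\text{ selected}]+\sum_{e\in I}x_e\chi_e-\frac\ell2\,\mathbf 1[\mu\text{ resolved}].\tag{9}$$

If the special item is selected, this is immediate. If another item $e$ is selected, then $G'\le d_e$, and the term $\ell$ in $\Psi'$ disappears when $\mu$ is resolved.

Suppose none is selected. A resolved item of $I$ contributes at most $x_e(2d_e+\chi_e)$ to $G'$, and no other contribution increases. If the special item is in $I$ and is resolved, replacing its price $\frac32d_\mu$ by $2d_\mu$ adds $\ell/2$, while the term $\ell$ disappears. This proves (9).

To bound $\mathbb E\chi_e$, compare the nearest unit of $i_e$ with another unit of current mass. This unit consists of the items of $I$, together with mass $1-s$ at the open facility nearest to $j$. Since $d(i_e,i_{e'})\le d_e+d_{e'}$ and $(b-2d_e)^+\le b-c_e$,
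$$\mathbb E\chi_e\le\eta\big(D+(1-s)(b-c_e)\big).$$
Taking expectations in (9),
$$\begin{aligned}
\mathbb E\Psi'&\le(1+2\eta^2)\Psi+\eta\Big[-s\Psi+D+s\ell+sD+(1-s)(sb-\Pi)-\frac\ell2\Big]\\
&=(1+2\eta^2)\Psi-\eta(1-s)D.
\end{aligned}$$

Suppose the special item is in $I$, so that $\Phi=\Psi$. Given the outcome of the round, if $F_{\mu\mu}=1$ then the special item is selected with probability $\theta'$. Hence $\mathbb E\Phi'\le\mathbb E\Psi'+\theta'd_\mu\Pr[\mu\text{ is an extra}]$.

Otherwise, we have shown that $\mathbb EG'\le(1+2\eta^2)G$. This suffices if $\mu$ is not alive. If $\mu$ is alive, combine it with (7) and the bound $\Phi'\le G'+\theta'd_\mu(y^*_\mu+\mathbf 1[\mu\text{ is an extra}])$. ∎

**Representatives.** Near points will be routed through their representative.

**Lemma 9.** *Let $a^0_p$ be the cost of the nearest unit of a representative $p$ under $y^0$. At the end of the process,*
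$$\mathbb E\big[b_p\,\mathbf 1[p\text{ closed}]\big]\le(\tfrac32+O(\delta))\,a^0_p+O(\delta)\,a_p.$$

*Proof.* Assume $z=z_p>0$, since otherwise $p$ is open from the start. The initial nearest unit of $p$ puts mass $1-z$ on $p$. It puts masses $\alpha_h$, summing to $z$, on other facilities within distance $2\rho_p$.

If $h$ has closed, let $s_h$ be its distance to a facility that resolved it. Otherwise let $s_h=0$. The current nearest unit of an alive $p$ costs at most $\sum_h\alpha_h(d(p,h)+s_h)$. Each round that starts with $p$ alive contributes at most $\eta$ times this cost to the expectation we want.

From any state, the expected number of further such rounds is at most $1/(\eta-\eta^2)$. The expectation is therefore at most
$$\frac1{1-\eta}\sum_h\alpha_h\big(d(p,h)+\mathbb E[s_h\mathbf 1[E_h]]\big),$$
where $E_h$ is the event that $h$ closes in a round that $p$ survives.

In each round, $h$ is resolved with probability at most $\eta$, and $p$ with probability at least $\eta-\eta^2$. So $\Pr[E_h]\le1/(2-\eta)$.

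While $p$ is alive, the nearest unit of $h$ has mass at most $z$ beyond distance $d(p,h)$. Hence $E_h$ occurs with $s_h>d(p,h)$ with probability at most $2z$. Also $s_h\le8\rho_p$ by (8). Thus
$$\mathbb E[s_h\mathbf 1[E_h]]\le\frac{d(p,h)}{2-\eta}+16z\rho_p.$$
Finally, $z^2\rho_p\le\delta a_p$ by (1). ∎

### B.5 Producing an integral solution

Scan all points by increasing $\rho_j$ and greedily choose disjoint balls $\mathrm{Ball}(j,6\rho_j)$. A set meeting every chosen ball is within distance $r_j:=18\rho_j$ of each point $j$.

Let $\mathcal P$ be the polytope of vectors $Y$ in the unit cube that

- agree with $y^0$ on its integral coordinates,
- have mass at least $1$ in every chosen ball, and
- satisfy $\|AY-Ay^0\|_\infty\le c_0$.

In the event of Lemma 7, $\hat y\in\mathcal P$.

We minimize an affine function $H=\sum_jH_j$ over $\mathcal P$. From now on, "open", "alive" and $b_j$ refer to $y^R$. Let $\sigma_j$ be the open facility nearest to $j$. For far $j$, put
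$$H_j(Y)=\theta'_jY_{\mu_j}d(j,\mu_j)+(1-\theta'_jY_{\mu_j})\min\{b_j,r_j\}+r_j(1-Y_{\sigma_j}),$$
omitting the last term if no facility is open. For $j$ near $p$, put
$$H_j(Y)=\theta'_jY_{\mu_j}d(j,\mu_1(j))+\sum_{i\in K_p}\frac{\beta^p_i\,d(j,i)}{1-z_p}+d(j,p)(1-Y_p)+(1+\delta)\psi_p(Y).$$
Here $\psi_p(Y)=b_p+r_p(1-Y_{\sigma_p})$ if $p$ is closed, and $\psi_p(Y)=r_p(1-Y_p)$ otherwise.

For integral $Y\in\mathcal P$, the value $\psi_p(Y)$ bounds the distance from $p$ to the support of $Y$. Likewise, $\min\{b_j,r_j\}+r_j(1-Y_{\sigma_j})$ bounds the distance from $j$.

**The value at $\hat y$.** For far $j$, let $\omega_j$ be the weight of its items that are still alive, so $\mathbb E\omega_j\le\xi$. Since $G\ge\min\{b_j,r_j\}-\omega_jr_j$,
$$H_j(\hat y)\le\Phi_j+\omega_jr_j+\xi(4\mathrm{KP}_j+2r_j),$$
where $\Phi_j$ is the final potential. Moreover, $\xi r_j\le18\delta a_j$ and $R\eta^2=O(\delta)$. By Lemma 8, apart from charges for extras, the right side has mean at most
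$$(2+O(\delta))\,\mathrm{LP}_j+\tfrac12\mathrm{KP}_j.\tag{10}$$

For $j$ near $p$, we use $\hat y_{\mu_j}\le y^R_{\mu_j}+2\xi y^0_{\mu_j}$, $\;1-\hat y_p\le1-y^R_p+2\xi z_p$, and
$$\psi_p(\hat y)\le(b_p+\xi r_p)\mathbf 1[p\text{ closed}]+r_pz_p\big(\mathbf 1[p\text{ alive}]+2\xi\big).$$
By (7), $\mathbb E[1-y^R_p]\le z_p$. By (1), $\xi r_pz_p=O(\delta)a_p$. By (2),
$$a^0_p\le(1+O(\delta))\Big(z_p\,d(j,p)+\sum_{i\notin K_p}\beta^p_i\,d(j,i)\Big).$$
Now apply Lemmas 6 and 9. Apart from charges for extras, the resulting bound on $H_j(\hat y)$ has mean at most $(1+O(\delta))(\mathrm{KP}_j+\frac32a_j)$. Since $\mathrm{KP}_j\le\mathrm{LP}_j$ and $a_j\le\mathrm{LP}_j$, this is again at most (10).

By (2) and (3), each extra is charged $O(\kappa)$ over all points. By (5), the expected number of extras is $O_\delta(1)$. Hence $H(\hat y)\le Q$ for a nonnegative random variable $Q$ that depends only on $y^R$ and satisfies
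$$\mathbb EQ\le(2+O(\delta))\,\mathrm{LP}+\tfrac12\mathrm{KP}+O_\delta(\kappa).$$
With probability at least $\delta$, both the event of Lemma 7 and the bound $Q\le\mathbb EQ/(1-3\delta)$ hold.

**Rounding and expanding.** Take a vertex of $\mathcal P$ minimizing $H$, and let it have $N$ fractional coordinates. A tight ball containing a fractional coordinate contains at least two, and $A$ contributes at most two independent constraints. So $N\le N/2+2$, that is, $N\le4$.

Round these coordinates up. This changes $AY$ by $O(1)$ and, by (2) and (3), increases $H$ by $O(\kappa)$. Call the result $Y$.

It remains to replace each representative $p$ with $Y_p=1$ by an outcome of $T_p$, giving the set $C$. Let $C'$ be the support of $Y$, and let $\iota_j=\theta_j\mathbf 1[\mu_1(j)\in C]$. Under random outcomes, $\mathbb E\iota_j=\theta'_jY_{\mu_j}$. By (2):

- a far point pays at most $(1+\delta)\big(\iota_jd(j,\mu_j)+(1-\iota_j)d(j,C')\big)$;
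- a point near $p$ pays at most $\iota_jd(j,\mu_1(j))$, plus its distance to the first member of $T_p$ if $Y_p=1$, or plus $d(j,p)+(1+\delta)d(p,C')$ if $Y_p=0$.

These bounds are sums of terms that each depend on at most one $T_p$. Their total mean is at most $(1+\delta)H(Y)$.

Each $T_p$ has $O(n)$ outcomes. Minimize the total mean over all choices of distributions on these outcomes, subject to $\mathbb E\sum_{i\in C}A_i=AY$. At a vertex of this linear program, at most two cores remain random. For those, take the cheapest outcome in the support. This changes the vector sum by $O(1)$ and does not increase the bound. We have proved (a) and the first bound in (b).

A facility with input value $y_i=1$ either stays open or belongs to every outcome of $T_p$ for an open $p$. So it is in $C$. No facility with input value $0$ is in $C$.

For (c), we have $a_o\le r$ and $\rho_o>Mr$, so $o$ is lonely. Its representative $p$ satisfies $d(o,p)\le8r$ and $\rho_p>(M-8)r$. Thus $\mathrm{Ball}(o,r)\subseteq K_p$ and $z_p=0$. The mass of $\mathrm{Ball}(o,r)$ is closer to $p$ than all other mass, so it fills exactly the interval $[0,1)$. Every outcome of $T_p$ therefore contains exactly one facility of this ball.

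**Ultrametrics.** Use the prices $c_e=d_e$ and the potential $\Phi=G+\theta'y_\mu d_\mu$. Then $G=\int_0^\infty\varphi_t\,dt$. Here $\varphi_t=0$ if $\mathrm{Ball}(j,t)$ contains an open facility. Otherwise $\varphi_t=1-s$, where $s$ is the weight of the alive items in this ball.

In a round, some facility of the ball opens with probability at least $\eta s-\eta^2$. Each member of the ball is closer to all other members than to any outside point. Its nearest unit therefore has mass at most $1-s$ outside the ball. Hence
$$\mathbb E\varphi'_t\le(1-s)(1-\eta s+\eta^2)+\eta s(1-s)=(1+\eta^2)\varphi_t.$$

Together with (7), this gives Lemma 8 for the new potential. Apply the same argument to the nearest unit of a representative $p$, and note that $G\ge(1-z_p)b_p$ when $p$ is closed. This gives Lemma 9 with $1$ in place of $\frac32$. So (10) becomes $(1+O(\delta))\mathrm{LP}_j+\mathrm{KP}_j$, and the rest of the proof is unchanged. This proves Lemma 5. ∎

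## C Proof of Theorem 3

Let $c,M$ be the constants of Lemma 5, and let $t=\lceil2c\rceil$. Given a set of centers, the best feasible assignment is found by sorting, as in Section 3.1. If $k\le2t$ or $n-k\le3t$, we solve the instance by enumeration. Assume otherwise.

Fix an optimal solution whose center set $O$ has exactly $k$ elements. Let $n_o$ and $w^*_o$ be the numbers of points assigned to $o$ and kept at $o$. Let $\mathrm{KP}^*$ be the cost of all kept points, so that
$$\mathrm{KP}^*\le\min\{\mathrm{OPT},\mathrm{cost}(P_1,\mathcal C_1)\}.$$

Guess $\Lambda\in[\mathrm{OPT},2\,\mathrm{OPT}]$. If $\mathrm{OPT}=0$, let $\Lambda$ be the smallest positive distance. For small $\varepsilon$, an additive error of $O(\varepsilon\Lambda)$ then forces cost zero. Put $\Gamma=\varepsilon\Lambda/(t^2M)$, and for each point $i$ define:

- $u_i=\min\{u>0:u\,|\mathrm{Ball}(i,u)|\ge\Gamma\}$, which is $1$-Lipschitz in $i$;
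- $\bar w_i$, the largest number of followers of $i$ whose distances to $i$ sum to at most $\Gamma$;
- $\hat w_i=\max\{\bar w_h:h\in\mathrm{Ball}(i,2u_i)\}$.

**Guessing.** The following steps *mark* some centers of $O$ and modify the optimal solution. The first two follow the sparsification of [7, 8].

*Step 1.* While some unflagged point $i$ has $d(i,O)>2u_i$, choose one maximizing $d(i,O)$. Flag all points at distance less than $d(i,O)$ from it. No center of $O$ is flagged.

The balls $\mathrm{Ball}(i,u_i)$ of the chosen points are disjoint, and the points in each pay at least $\Gamma$ in total. So there are at most $\Lambda/\Gamma$ iterations. Afterwards, every unflagged $i$ has $d(i,O)\le2u_i$.

*Step 2.* Mark the at most $\Lambda/\Gamma$ centers whose clusters cost more than $\Gamma$. Every unmarked $o$ has $w^*_o\le\bar w_o$. It also has $n_ou_o\le2\Gamma$, since at least half of a nonempty cluster lies within distance $2\Gamma/n_o$ of $o$.

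Call $o\in O$ *isolated* if $\mathrm{Ball}(o,16Mu_o)$ contains no other center of $O$, and *crowded* otherwise.

*Step 3.* Mark the $t$ unmarked isolated centers with the largest values of $\hat w_o-w^*_o$, and let $g$ be the least of these values. If there are fewer than $t$, mark all of them and put $g=0$.

Replace each of these centers by a point $h\in\mathrm{Ball}(o,2u_o)$ with $\bar w_h=\hat w_o$. Move its cluster to $h$, and keep the $\bar w_h$ nearest followers of $h$. This costs at most $5t\Gamma$ and gains at least $tg$ kept points. Every isolated center that is still unmarked satisfies
$$w^*_o\ge\hat w_o-g.\tag{11}$$

*Step 4.* Repeat $t$ times: *pick* an unmarked crowded center with the least $w^*_o$, and mark both it and its nearest other center in $O$. Let $w^-$ be the value of the last pick, or $\infty$ if fewer than $t$ picks were possible.

*Step 5.* Among the points that are neither in $O$ nor replacements, let the *reserve* consist of the $2t$ with the largest $\bar w_i$. Let $w^+$ be the least of these values. Mark every center with $\bar w_o>w^+$.

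If $w^->w^+$, no unmarked crowded center remains. In this case set $w^-=\infty$, $k'=k$ and $W'=W+tg$.

Otherwise, close the $t$ picks, and set $k'=k-t$ and $W'=W+tg-tw^-$. To reassign the cluster of a pick $o$, follow nearest-center pointers until reaching a center that is not a pick. A pointer from a pick to another pick leads to an earlier one, and pointer lengths do not increase. So the path has length at most $16Mtu_o$. If its endpoint was replaced in Step 3, this adds at most the length of the last pointer. Each closed cluster thus costs an additional $O(tM\Gamma)$.

We obtain a solution $O'$ with $k'\ge2$ centers and at least $W'$ points counted as kept. Its cost is $\mathrm{OPT}+O(\varepsilon\Lambda)$, and the counted points cost at most $\mathrm{KP}^*+O(\varepsilon\Lambda)$. The points kept at unmarked centers are unchanged.

Let $F_1$ be the set of centers of $O'$ other than the unmarked centers of $O$. By guessing $O_\varepsilon(1)$ points and the numbers $g,w^-,w^+$, the algorithm knows the flagged points, the marked centers, the reserve and $F_1$. The centers marked in Step 5 need no guessing. They are exactly the points with $\bar w_i>w^+$, apart from the reserve and the replacements outside $O$.

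**Locating isolated centers.** Call an unflagged point $i$ a *seed* if:

- (S1) $d(i,h)\le2u_h$ for every unflagged $h\in\mathrm{Ball}(i,2u_i)$;
- (S2) $\mathrm{Ball}(i,2u_i)$ contains no marked center;
- (S3) $\bar w_i\ge\hat w_i-g$ and $\hat w_i<w^-$.

The *zone* of a seed $i$ is $\mathrm{Ball}(i,2Mu_i)$. The algorithm chooses a maximal family of seeds with disjoint zones.

**Lemma 10.** *The zone of each chosen seed $i$ contains exactly one center $o$ of $O'$. This center is unmarked, lies in $\mathrm{Ball}(i,2u_i)$, and satisfies $\hat w_i-2g\le w^*_o\le\hat w_i$. Every unmarked center $o$ outside the chosen zones satisfies $w^--g\le w^*_o\le w^+$. In particular, there is no such center if $w^-=\infty$.*

*Proof.* Let $i$ be any seed. By Step 1, some $o\in O$ lies in $\mathrm{Ball}(i,2u_i)$. It is unmarked by (S2). Since $w^*_o\le\bar w_o\le\hat w_i<w^-$, it is isolated.

By (S1), $d(i,o)\le2u_o$. So $u_i\le3u_o$, and (11) and (S3) give
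$$w^*_o\ge\hat w_o-g\ge\bar w_i-g\ge\hat w_i-2g.$$

The zone of $i$ lies in $\mathrm{Ball}(o,8Mu_o)$. By isolation, this ball contains no other center of $O$ and no replacement. These balls are also disjoint for distinct isolated centers. Consequently, two zones meet exactly when they contain the same center. Every center lying in some zone therefore lies in a chosen zone.

Now let $o$ be unmarked and outside the chosen zones. Step 5 gives $w^*_o\le\bar w_o\le w^+$. If $o$ is crowded, then $w^*_o\ge w^-$.

If $o$ is isolated, it is the nearest center of every point in $\mathrm{Ball}(o,2u_o)$. So it satisfies (S1) by Step 1. It also satisfies (S2) and, by (11), the first half of (S3). It is not a seed, so $\hat w_o\ge w^-$. Hence $w^*_o\ge w^--g$. ∎

**The strengthened linear program.** Call a facility *free* if it lies outside $F_1$ and outside the chosen zones. Write $L_h=\sum_{j:\mu_1(j)=h}q_j$. We minimize $2\,\mathrm{LP}+\frac12\mathrm{KP}$ over fractional clusterings subject to the following constraints.

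1. $y(P)=k'$ and $\sum_hL_h\ge W'$.
2. $y_h=1$ on $F_1$, and $y_h=0$ on the reserve.
3. $\sum_{j:\mu_1(j)=h}\mathrm{KP}_j\le\Gamma y_h$ for $h\notin F_1$.
4. For each chosen seed $i$, both $\mathrm{Ball}(i,2u_i)$ and its zone have mass exactly $1$. Every $h$ in the zone satisfies $(\hat w_i-2g)y_h\le L_h\le\hat w_iy_h$.
5. Every free $h$ satisfies $(w^--g)y_h\le L_h\le w^+y_h$. If $w^-=\infty$, we require $y_h=0$ instead.

By Lemma 10, $O'$ is feasible. The optimum is therefore at most $2\,\mathrm{OPT}+\frac12\mathrm{KP}^*+O(\varepsilon\Lambda)$.

**Bounding the switching cost.** Let $\Delta=2g$ if $w^-=\infty$, and $\Delta=w^+-w^-+2g$ otherwise. For $h\notin F_1$ with $y_h>0$, recall that $w_h=L_h/y_h$, and set
$$A_h=\begin{cases}\big(1,\ (w_h-w^+)/\Delta\big)&\text{if }h\text{ is free},\\ \big(0,\ (w_h-\hat w_i)/\Delta\big)&\text{if }h\text{ is in the zone of the chosen seed }i,\end{cases}$$
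where $0/0=0$. All other $A_h$ are zero. These vectors lie in $[-1,1]^2$, and $\kappa\le\Gamma$ by constraint 3.

Apply Lemma 5. By (c), the set $C$ has exactly one center in each chosen zone. By (a), there is an integer $e$ with $|e|\le c$ such that
$$|C|=k'+e,\qquad\sum_{h\in C}w_h\ge W'+ew^+-c\Delta.$$

If $w^-=\infty$, no free facility has positive mass, so $e=0$. Then $|C|=k$, and its weight is at least $W+(t-2c)g\ge W$.

Otherwise, open $t-e\in[0,2t]$ points of the reserve. For each such point $h$, set $\theta_j=1$ on its $\bar w_h\ge w^+$ nearest followers. This costs at most $2t\Gamma$ and gives exactly $k$ centers. Their total weight is at least
$$W+tg+t(w^+-w^-)-c(w^+-w^-+2g)\ge W.$$

**Bounding the connection cost.** In both cases, Section 3.1 gives a feasible integral assignment. By Lemma 5(b), its cost is at most
$$2\,\mathrm{OPT}+\tfrac12\mathrm{KP}^*+O(\varepsilon\Lambda).$$
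On ultrametrics, we minimize $\mathrm{LP}+\mathrm{KP}$ instead and obtain $\mathrm{OPT}+\mathrm{KP}^*+O(\varepsilon\Lambda)$.

We try all of the polynomially many guesses and repeat the rounding $O_\varepsilon(\log n)$ times for each. We return the cheapest feasible result. If none is found, we return a solution that keeps every old point. Rescaling $\varepsilon$ proves Theorem 3. ∎

## D Hardness of Label Consistent $k$-Median

**Label cover.** An instance consists of a bipartite graph on $V\cup U$, label sets $[a]$ for $V$ and $[b]$ for $U$, and a map $\pi_{vu}:[a]\to[b]$ for each edge. All vertices of $V$ have the same degree $D$. A labeling satisfies the edge $vu$ if $\pi_{vu}$ maps the label of $v$ to the label of $u$.

For every $\zeta>0$, with constant $a$ and $b$, it is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies at most a $\zeta$ fraction of the edges [14, 15]. Fix a small $\varepsilon>0$ and take $\zeta=\varepsilon^2/3$. We may assume two further properties.

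*(i) For every $v$ and labels $i\ne i'$, at most an $\varepsilon^2/9$ fraction of the neighbors $u$ of $v$ have $\pi_{vu}(i)=\pi_{vu}(i')$.*

This is Khot's smoothness [16]. To obtain it, use $T$-tuples of vertices of $V$ as left vertices, where $T\ge9/\varepsilon^2$. An edge replaces one coordinate by a neighbor, projects the label in that coordinate, and copies the other labels. Distinct labels can then collide on at most a $1/T$ fraction of the edges. Fixing the other coordinates shows that soundness is preserved.

*(ii) $\varepsilon D\ge a\cdot\max_{u\in U}\deg(u)$.*

To obtain this, replace every vertex of $U$ by sufficiently many copies. This preserves the optimal value and property (i).

**The instance.** Let $N=D|V|$. We place the points at *locations*, with distance $0$ within a location and $1$ between locations. This is an ultrametric.

- For each $u\in U$, a *hub* holds $2N$ new points and $b$ old centers $(u,l)$, $l\in[b]$. Each old center follows itself.
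- For each $v\in V$ and $i\in[a]$, a *site* $(v,i)$ holds one old point for each neighbor $u$ of $v$. This point follows $(u,\pi_{vu}(i))$.
- There are $b|U|$ *padding* locations, each holding $2N$ new points.

Set $k=|U|+b|U|+(a-1)|V|$, which is at least $|C_1|$. Set $W=|U|+N$.

**Completeness.** Let $(i_v),(l_u)$ be a satisfying labeling. Open the old centers $(u,l_u)$, one point at each padding location, and one point at each site other than the sites $(v,i_v)$.

All $N$ points at the sites $(v,i_v)$ can be kept, and so can the $|U|$ open old centers. Every other point has a center at its own location. The cost is $N$.

**Soundness.** Consider a feasible solution of cost less than $2N$. It has a center at every hub and every padding location. Let $Z$ be the set of sites without a center.

The hubs hold at most $|U|+|Z|-|V|$ centers, so $|Z|\ge|V|$. Each site in $Z$ costs $D$, so $|Z|<2|V|$. The hubs therefore hold fewer than $|U|+|V|$ centers.

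Let $X$ be the set of kept points at sites, and let $X'$ be the set of all points at sites of $Z$. Every point of $X\cup X'$ pays $1$. We have
$$|X|\ge W-|U|-|V|\ge(1-\varepsilon)N,\qquad|X'|\ge N.$$
It remains to bound $|X\cap X'|$.

For each $u$, choose $l_u$ such that $(u,l_u)$ is open, or arbitrarily if there is no such label. At most $|V|$ other old centers are open. By (ii), they have at most $\varepsilon N$ followers at sites.

Let $\alpha(v,i)$ be the fraction of neighbors $u$ of $v$ with $\pi_{vu}(i)=l_u$. Soundness of the label cover instance gives $\sum_v\max_i\alpha(v,i)\le\zeta|V|$.

For each $v$, fewer than $m=\lceil2/\varepsilon\rceil\le3/\varepsilon$ labels have $\alpha(v,i)\ge\varepsilon$. Otherwise, by (i) and inclusion–exclusion, $m$ of the corresponding neighbor sets would cover a fraction at least $m\varepsilon-m^2\varepsilon^2/18>1$ of the neighbors. Therefore
$$|X\cap X'|\le\varepsilon N+D\sum_{(v,i)\in Z}\alpha(v,i)\le\varepsilon N+D\Big(\varepsilon|Z|+\frac3\varepsilon\,\zeta|V|\Big)\le4\varepsilon N.$$

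The cost is at least $|X|+|X'|-|X\cap X'|\ge(2-5\varepsilon)N$.

If co-located points are not allowed, replace each zero distance between distinct points by $1/n^2$. The metric remains an ultrametric, and every cost changes by at most $1/n$. Rescaling $\varepsilon$ proves Theorem 4. ∎
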